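\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\KH}{{\mathbf K}_{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hele-Shaw flow and the critical curvature]
{Hele-Shaw flow on non-analytic surfaces\\ and the critical curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
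Hedenmalm and Olofsson proved that Hele-Shaw flow from a point source on a
real-analytic disk produces Jordan domains if the curvature form satisfies
$\K+\frac12\KH\le0$, where $\KH$ is the curvature form of the Poincar\'e
metric. They conjectured that $C^\infty$-smoothness suffices, and that the
constant $\frac12$ cannot be increased. We prove both conjectures. We also
show that the topological conclusions need no regularity at all: whenever
the curvature condition holds in the sense of distributions, the precompact
flow domains are strictly nested Jordan domains, whose boundaries fill out
the flooded region minus the source.
\end{abstract}

\maketitle

\section{Introduction}

We equip the unit disk $\D$ with a conformal metric
$\diff{\mathbf s}^2=\omega(z)|\diff z|^2$. Our normalizations are
$$\Delta=\partial\bar\partial,\qquad
\diff\Sigma=\frac{\diff x\,\diff y}{\pi},\qquad
\diff\sigma=\frac{|\diff z|}{2\pi},$$
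and functions are identified with distributions by means of $\diff\Sigma$,
so that $\Delta\log|z|^2=\delta_0$. The curvature forms of
$\diff{\mathbf s}$ and of the Poincar\'e metric are
$$\K=-2\Delta(\log\omega)\,\diff\Sigma,\qquad
\KH=-\frac{4\,\diff\Sigma}{(1-|z|^2)^2}.$$
For a real parameter $\alpha$, the condition
\begin{equation}\label{curv}
\K+\alpha\,\KH\le0
\end{equation}
says that $\log[\omega/(1-|z|^2)^{2\alpha}]$ is subharmonic. It gets weaker
as $\alpha$ grows, and it makes sense without any smoothness. We call
$\omega$ {\sl weakly hyperbolic} if it holds with $\alpha=\frac12$, that is,
if
\begin{equation}\label{wh}
\omega(z)=(1-|z|^2)\,e^{u(z)},\qquad
u\not\equiv-\infty\ \text{subharmonic in }\D.
\end{equation}
Such a weight is locally bounded, but it may be discontinuous, and it may
vanish on a dense set.

Injection of fluid at the origin produces an increasing family of domains
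$D(t)$, $t>0$, defined by an obstacle problem. They are precompact in $\D$
before a termination time $T$, and until then they have the mean value
property
$$t\,h(0)=\int_{D(t)}h\,\omega\,\diff\Sigma$$
for $h$ harmonic near $\overline{D(t)}$. Without a curvature condition,
$D(t)$ may well have holes; see \cite[Proposition~1.4]{RW2}. For
real-analytic positive $\omega$ and $\alpha=0$, Hedenmalm and Shimorin
\cite{HS} showed that $\partial D(t)$ is a real-analytic Jordan curve for
$0<t<T$, and they used these curves to build the {\sl Hele-Shaw exponential
mapping}. Hedenmalm and Olofsson \cite{HO} extended the results to
$\alpha=\frac12$. The introduction of \cite{HO} ends with two conjectures:
that the results remain true for $C^\infty$-smooth metrics, and that they
fail for every $\alpha>\frac12$.

To our knowledge, both have remained open. For smooth metrics, Ross and Witt
Nystr\"om \cite{RW1} obtained a smooth flow for a short time, with no
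curvature assumption. The constant $\frac12$ also governs the related problem
of Hedenmalm and Perdomo \cite{HP} on mean value surfaces with prescribed
curvature form. There, its sharpness was recently established by Lin, Xu, and
Yu \cite{LXY}, who constructed extraneous zeros of weighted Bergman kernels.
That work does not treat the flow, and we make no use of it.

In this paper, we prove the following.

\smallskip
\noindent(1) For {\sl every} weakly hyperbolic weight, $D(t)$ is simply
connected for all $t>0$ (Theorem~\ref{thm-sc}). For $0<t<T$, it is a Jordan
domain, and the family of these domains is homeomorphic to a family of
concentric disks. On a complete surface, $T=+\infty$ and the flow covers
everything (Theorem~\ref{thm-jordan}).

\smallskip
\noindent(2) If the weight is in addition positive and of class
$C^{k,\gamma}$, with $k\ge0$ and $0<\gamma<1$, then $\partial D(t)$ is of
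class $C^{k+1,\gamma}$ (Theorem~\ref{thm-reg}). If it is $C^\infty$-smooth,
then the Hele-Shaw exponential mapping exists and is a
$C^\infty$-diffeomorphism, also at the source (Theorem~\ref{thm-exp}).

\smallskip
\noindent(3) For each $\alpha>\frac12$, there is a complete real-analytic
metric with (\ref{curv}) for which $D(t)$ has a hole during a whole interval
of time. This happens even if $\frac12$ is replaced by a function which tends
to $\frac12$ logarithmically at the boundary (Theorem~\ref{thm-ex} and
Corollary~\ref{cor-ex}).

\smallskip
\noindent Thus (\ref{curv}) forces the flow domains to be Jordan domains if
and only if $\alpha\le\frac12$, regardless of the regularity of the metric.

The proofs in \cite{HS,HO} depend on Sakai's description \cite{Sakai} of
boundaries with a Schwarz function, which requires real-analytic data. We
work instead with two inequalities between the potential $U_t$ of the
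obstacle problem and the Green function $g_t$ of $D(t)$. Near the boundary,
they read
$$c\,g_t^3\le U_t\le C\,g_t^{1+\eps}.$$
The first is obtained from the real-analytic results of \cite{HO} by
approximation. The second comes from a doubling property of the weights
(\ref{wh}). As $g_t$ is the time derivative of $U_t$, the first inequality
keeps the boundary from jumping, and the second keeps it from waiting. For
the smooth theory, we use the observation from \cite{RW1} that a flow domain
lifts to a holomorphic disk attached to a totally real surface. The examples
in (3) are the metrics of \cite[Section~7]{HO}, with the source moved away
from the center.

\section{Preliminaries on Hele-Shaw domains}

We write $\T=\partial\D$, and $\D(z,r)$ for the Euclidean disk with center
$z$ and radius $r$. We use the positive Green function
$$g(z,\zeta)=\log\bigg|\frac{1-\bar\zeta z}{z-\zeta}\bigg|^2.$$
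For a bounded domain $D\ni0$, we let $g_D$ be the Green function with
$\Delta g_D=-\delta_0$ in $D$, extended by zero outside $D$.

Let $\omega\ge0$ be measurable and locally bounded in $\D$, and fix a real
solution $Q\in C^1(\D)$ of $\Delta Q=\omega$. For $t>0$, let $\widehat V_t$
be the least superharmonic majorant in $\D$ of $V_t=t\log|z|^2-Q$, and put
$$U_t=\widehat V_t-V_t,\qquad D(t)=\{z\in\D:\ U_t(z)>0\},\qquad
T=\sup\{t:\ D(t)\Subset\D\}.$$
The choice of $Q$ is immaterial, and the definitions agree with those of
\cite{HS,HO}. They are conformally invariant, so nothing is lost by placing
the source at the origin.

Call $W\ge0$ a {\sl supersolution} if $\Delta W\le\omega-t\delta_0$ in $\D$.
Then $U_t$ is the least supersolution. Hence $U_t\le t\log(1/|z|^2)$, and
$U_t$ increases with $t$ and decreases with $\omega$. By the basic theory of
the obstacle problem (see \cite[Chapter~IV]{KS} and \cite[Section~2]{HS}),
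$U_t+t\log|z|^2$ belongs to $W^{2,p}_{\rm loc}(\D)$ for all finite $p$, hence
to $C^1(\D)$, and
\begin{equation}\label{pde}
\Delta U_t=\omega\chi_{D(t)}-t\delta_0.
\end{equation}
The open set $D(t)$ is connected, because on a component not containing the
origin, $U_t$ would be subharmonic with zero boundary values. We abbreviate
$g_t=g_{D(t)}$.

\begin{lem}\label{lem-basic}
{\rm(a)} We have $U_t\le t\,g_t$, and, for $0<s<t$,
\begin{equation}\label{incr}
(t-s)\,g_s\le U_t-U_s\le(t-s)\,g_t\qquad\text{in }\D\setminus\{0\}.
\end{equation}

\noindent{\rm(b)} Let $0\in D\Subset\D$ be open. If $W$ is continuous off the
origin, positive in $D$, zero outside $D$, and
$\Delta W=\omega\chi_D-t\delta_0$, then $W=U_t$.

\noindent{\rm(c)} Let $\rho_n\le1$ tend to $1$, and let $\omega_n\ge\omega$
be locally bounded in $\D(0,\rho_n)$, with $\omega_n\to\omega$ in
$L^2_{\rm loc}(\D)$. Let $U_t^n$ be the potential for $\omega_n$ in
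$\D(0,\rho_n)$. Then $U_t^n\le U_t$, and $U_t^n-U_t\to0$ locally uniformly in
$\D$.
\end{lem}

\begin{proof}
(a) The functions $U_t-tg_t$ and $U_t-U_s-(t-s)g_t$ are subharmonic in
$D(t)$, with nonpositive boundary values. In $D(s)$, the function $U_t-U_s$
is nonnegative and has Laplacian $-(t-s)\delta_0$, so it dominates
$(t-s)g_s$.

(b) As $W$ is a supersolution, $W\ge U_t$. The difference is subharmonic in
$D$ and vanishes outside $D$, so it is zero.

(c) The function $U_t$ is a supersolution for $\omega_n$, whence
$U^n_t\le U_t$. The functions $U_t^n+t\log|z|^2$ lie between $t\log|z|^2$ and
$0$, and their Laplacians are bounded in $L^2_{\rm loc}$. So they are bounded
in $W^{2,2}_{\rm loc}$, and precompact for locally uniform convergence. Any
limit of $U^n_t$ is a supersolution for $\omega$ lying below $U_t$, and hence
equals $U_t$.
\end{proof}

For the weight $c(1-|z|^2)^{-2}$, part (b) shows that $D(t)=\D(0,r)$, where
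$cr^2/(1-r^2)=t$. By monotonicity,
\begin{equation}\label{poinc}
\omega\ge c\,(1-|z|^2)^{-2}\ \text{ for some }c>0
\quad\Longrightarrow\quad T=+\infty.
\end{equation}

We turn to the weights (\ref{wh}). Their class is closed under addition,
since sums of logarithmically subharmonic functions are logarithmically
subharmonic. It is also closed under pull-back.

\begin{lem}\label{lem-pull}
If $\omega$ is weakly hyperbolic and $\varphi:\D\to\D$ is univalent, then
$(\omega\circ\varphi)|\varphi'|^2$ is weakly hyperbolic.
\end{lem}

\begin{proof}
By the Schwarz--Pick lemma,
$$\Delta\log\frac{1-|\varphi|^2}{1-|z|^2}=
\frac1{(1-|z|^2)^2}-\frac{|\varphi'|^2}{(1-|\varphi|^2)^2}\ge0,$$
while $u\circ\varphi+\log|\varphi'|^2$ is subharmonic.
\end{proof}

The next lemma consists of standard consequences of the Riesz decomposition.

\begin{lem}\label{lem-local}
Let $\omega$ be weakly hyperbolic, and let $E\subset\D$ be a closed disk.
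There are constants $C,N\ge1$ with the following properties.

\noindent{\rm(a)} If $\D(z,3d)\subset E$, then
$\displaystyle d^2\sup_{\D(z,3d)}\omega\le C\int_{\D(z,d/4)}\omega\,
\diff\Sigma$.

\noindent{\rm(b)} Each piecewise smooth curve in $E$ from $a$ to $b$ has
$\diff{\mathbf s}$-length at least $C^{-1}|a-b|^N$.
\end{lem}

\begin{proof}
On $E$, we have $\log\omega(z)=\int\log|z-\zeta|^2\diff\mu(\zeta)+O(1)$,
where $\mu$ is a finite positive measure on $\D$.

(a) On $\D(z,3d)$, the function $\log|\cdot-\zeta|$ is at most
$\log(|z-\zeta|+3d)$. Its mean over $\D(z,d/4)$ is at least
$\log\max\{|z-\zeta|,d/8\}$. These bounds differ by at most $\log25$. So the
supremum of $\log\omega$ exceeds its mean by a bounded amount, and Jensen's
inequality applies.

(b) Put $\delta=|a-b|$. As $|z-\zeta|\ge\big||z-a|-|\zeta-a|\big|$, the
length is at least
$$c\int_0^\delta\exp\bigg\{\int\log\big|\rho-|\zeta-a|\big|\,
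\diff\mu(\zeta)\bigg\}\diff\rho\ge
c\,\delta\,\Big(\frac{\delta}{2e}\Big)^{\|\mu\|}.$$
Here we used Jensen's inequality, and the fact that the mean of
$\log|\rho-x|$ over $0<\rho<\delta$ is at least $\log(\delta/2e)$ for every
real $x$.
\end{proof}

From here until the end of Section~\ref{sec-exp}, the weight $\omega$ is
weakly hyperbolic.

\section{Simple connectedness of Hele-Shaw domains}

We need two results of Hedenmalm and Olofsson. A weight $\nu$ is
{\sl reproducing} if $\int_\D h\nu\,\diff\Sigma=h(0)$ for all harmonic
polynomials $h$.

\begin{thm}[{\cite[Theorems~4.2 and 4.3]{HO}}]\label{thm-HO}
If $\omega$ is weakly hyperbolic, positive, and real-analytic in $\D$, then,
for $0<t<T$, the domain $D(t)$ is simply connected, and its boundary is a
real-analytic Jordan curve.
\end{thm}

\begin{lem}[{\cite[Lemma~3.2]{HO}}]\label{lem-HO}
Let $\nu\in C^\infty(\bar\D)$ be reproducing, with $\nu/(1-|z|^2)$
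subharmonic. Then
$\int_\D 2(1-|z|^2)f\,\diff\Sigma\le\int_\D f\nu\,\diff\Sigma$ for every
subharmonic $f\in C^\infty(\bar\D)$.
\end{lem}

We apply the lemma to
$f(\zeta)=\log(|\zeta-z|^2+\eps)-\log|1-\bar z\zeta|^2$ and let $\eps\to0$.
The Green potential of $2(1-|z|^2)$ is $\frac32-2|z|^2+\frac12|z|^4$, so the
outcome is that
\begin{equation}\label{HOineq}
\log\frac1{|z|^2}-\int_\D g(z,\zeta)\,\nu(\zeta)\,\diff\Sigma(\zeta)\ge
F\Big(\log\frac1{|z|^2}\Big),\qquad z\in\D,
\end{equation}
where
$$F(x)=x-\tfrac32+2e^{-x}-\tfrac12e^{-2x}=\int_0^x(1-e^{-y})^2\,\diff y.$$
Both $F(x)$ and $F(x)/x$ are positive and increasing for $x>0$, and
$F(x)\sim x^3/3$ as $x\to0$.

Whenever $D(t)$ is simply connected, we let $\varphi_t:\D\to D(t)$ be the
Riemann map with $\varphi_t(0)=0$ and $\varphi_t'(0)>0$, and we put
$$\nu_t=t^{-1}(\omega\circ\varphi_t)\,|\varphi_t'|^2.$$
This weight is weakly hyperbolic, by Lemma~\ref{lem-pull}. The function
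$\log(1/|z|^2)-t^{-1}U_t\circ\varphi_t$ has Laplacian $-\nu_t$, and by
Lemma~\ref{lem-basic}(a), it lies between $0$ and $\log(1/|z|^2)$. So it is a
Green potential:
\begin{equation}\label{rep}
t^{-1}U_t(\varphi_t(z))=\log\frac1{|z|^2}-
\int_\D g(z,\zeta)\,\nu_t(\zeta)\,\diff\Sigma(\zeta).
\end{equation}

\begin{thm}\label{thm-sc}
Let $\omega$ be any weakly hyperbolic weight. For every $t>0$, the domain
$D(t)$ is simply connected, and
\begin{equation}\label{lower}
U_t\ge t\,F(g_t)\qquad\text{in }\D.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\omega$ is positive and real-analytic, and that $t<T$.
By Theorem~\ref{thm-HO}, the weight $\nu_t$ is smooth on $\bar\D$. Since
$U_t$ and its gradient vanish on $\partial D(t)$, Green's formula shows that
$\nu_t$ is reproducing. Now (\ref{lower}) follows from (\ref{HOineq}) and
(\ref{rep}).

In the general case, let $\rho_n$ increase strictly to $1$. In
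$\D(0,\rho_n)$, write $u=\int\log|z-\zeta|^2\diff\mu_n(\zeta)+h_n$, with
$\mu_n$ a finite positive measure and $h_n$ harmonic. Put
$$\omega_n(z)=(1-|z|^2)\exp\bigg\{\int\log\big(|z-\zeta|^2+\eps_n\big)
\diff\mu_n(\zeta)+h_n(z)\bigg\}+\frac{\eps_n}{(\rho_n^2-|z|^2)^2}.$$
This weight is positive and real-analytic in $\D(0,\rho_n)$, and
$\omega_n\ge\omega$. If the numbers $\eps_n>0$ are small enough, then
$\omega_n\to\omega$ in $L^2_{\rm loc}(\D)$. After dilation to the unit disk,
both terms are weakly hyperbolic (for the first, see the proof of
Lemma~\ref{lem-pull}), and the termination time is infinite, by
(\ref{poinc}). So the corresponding domains $D_n=\{U^n_t>0\}$ are simply
connected, and $U^n_t\ge tF(g_{D_n})$.

By Lemma~\ref{lem-basic}(c), we have $D_n\subset D(t)$, and each compact
subset of $D(t)$ lies in $D_n$ for all large $n$. Hence every loop in $D(t)$
is contractible in $D(t)$, and $g_{D_n}\to g_t$ pointwise. This gives both
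assertions.
\end{proof}

\section{A length estimate of Korenblum type}

The following lemma is a variant of Korenblum's lemma \cite[Lemma~8.3]{HS}
and of \cite[Lemma~5.1]{HO}, and it uses the same family of horodisks. What
we need beyond those results is a uniform bound for the tails.

\begin{lem}\label{lem-length}
For $t>0$, $\xi\in\T$, and $0\le\rho<1$, the curve $\varphi_t(r\xi)$,
$\rho\le r<1$, has $\diff{\mathbf s}$-length at most
$\sqrt{t(1-\rho)(3+\rho)}$.
\end{lem}

\begin{proof}
After a rotation, $\xi=1$. Write $\nu=\nu_t$. The right-hand side of
(\ref{rep}) is nonnegative. We divide it by $\log(1/|z|^2)$ and let $z\to1$
radially. Fatou's lemma gives
$$\int_\D P\,\nu\,\diff\Sigma\le1,\qquad\text{where}\quad
P(z)=\frac{1-|z|^2}{|1-z|^2}.$$
Let $B_r=\D(r,1-r)$ for $0<r<1$. The identity
$$(1-r)(1-|z|^2)=(1-r)^2-|z-r|^2+r|1-z|^2$$
has two consequences. First, $z\in B_r$ if and only if $r/(1-r)<P(z)$, so
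that $P=\int_0^1(1-r)^{-2}\chi_{B_r}\,\diff r$. Second, since
$\nu/(1-|z|^2)$ is subharmonic,
$$\int_{B_r}\nu\,\diff\Sigma\ge
\int_{B_r}\frac{(1-r)^2-|z-r|^2}{1-r}\,\frac{\nu(z)}{1-|z|^2}\,\diff\Sigma(z)
\ge\frac{(1-r)^3}{2}\,\frac{\nu(r)}{1-r^2}.$$
Together, these facts give $\int_0^1\nu(r)(1+r)^{-1}\diff r\le2$. By the
Cauchy--Schwarz inequality,
$$\bigg(\int_\rho^1\sqrt{\nu(r)}\,\diff r\bigg)^2\le
2\int_\rho^1(1+r)\,\diff r=(1-\rho)(3+\rho).$$
The length in question is $\sqrt t\int_\rho^1\sqrt{\nu(r)}\,\diff r$.
\end{proof}

Let $R$ be the supremum, over $\rho<1$, of the $\diff{\mathbf s}$-distance
from the origin to the circle $\rho\T$. By Lemma~\ref{lem-local}(b), $R>0$.
We call the surface {\sl complete} if $R=+\infty$. For positive continuous
weights, this is the usual notion.

\begin{cor}\label{cor-holder}
{\rm(a)} We have $T\ge R^2/3$, and $D(t)$ shrinks to the origin as $t\to0$.

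\noindent{\rm(b)} For each $t_1<T$, there are $C,\kappa>0$ such that
\begin{equation}\label{holder}
|\varphi_t(z)-\varphi_t(\zeta)|\le C|z-\zeta|^\kappa,\qquad
z,\zeta\in\D,\quad 0<t\le t_1.
\end{equation}
In particular, $\varphi_t$ extends continuously to $\bar\D$ for $0<t<T$.
\end{cor}

\begin{proof}
Each point of $D(t)$ is within $\diff{\mathbf s}$-distance $\sqrt{3t}$ of
the origin. With Lemma~\ref{lem-local}(b), this gives (a). For (b), we take
$E\supset D(t_1)$ in Lemma~\ref{lem-local}(b), and find that
$$|\varphi_t(r\xi)-\varphi_t(\rho\xi)|\le C(1-\rho)^\kappa,\qquad
\rho<r<1,\quad\kappa=\frac1{2N}.$$
Hence $\dist(\varphi_t(z),\partial D(t))\le C(1-|z|)^\kappa$. By Koebe's
theorem, $|\varphi_t'(z)|\le C(1-|z|)^{\kappa-1}$, which implies
(\ref{holder}).
\end{proof}

\section{The Jordan property}

We begin with an upper bound to complement (\ref{lower}). It will show that
no boundary point stands still. For Euclidean flows with a distributed
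source, lower bounds on the speed are obtained by other methods in
\cite{CKM}. Put $d_t(z)=\dist(z,\partial D(t))$.

\begin{lem}\label{lem-upper}
Let $0<t_0<t_1<T$. There are $\lambda,\eps,C>0$ such that if
$t_0\le t\le t_1$, $z\in D(t)$, and $g_t(z)<\lambda$, then
$$U_t(z)\le C\,d_t(z)^2\qquad\text{and}\qquad
U_t(z)\le C\,g_t(z)^{1+\eps}.$$
\end{lem}

\begin{proof}
Write $d=d_t(z)$. By (\ref{holder}), $d\le Cg_t(z)^\kappa$. Moreover, the
curves $\partial D(t)$ stay in a fixed compact subset of $\D\setminus\{0\}$.
So we may choose $\lambda$ such that $g_t(z)<\lambda$ forces $\D(z,3d)$ to
avoid the origin and to lie in a fixed closed disk $E\subset\D$. Let $M$ be
the supremum of $\omega$ over $\D(z,3d)$.

Pick $z_0\in\partial D(t)$ with $|z-z_0|=d$. Let $h$ be harmonic in
$\D(z_0,2d)$, with boundary values $U_t$. As $0\le\Delta U_t\le M$ in this
disk, we have $0\le U_t\le h\le U_t+4Md^2$ there. In particular,
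$h(z_0)\le4Md^2$, and Harnack's inequality gives
\begin{equation}\label{quad}
U_t(z)\le 3h(z_0)\le12Md^2.
\end{equation}
This proves the first estimate.

Suppose now that $U_t\le m\,g_t$ on $\{g_t<\lambda'\}$, for some $m>0$ and
$\lambda'\le\lambda$. Let $z\in D(t)$ satisfy $g_t(z)<\lambda'/3$. By
Harnack's inequality, $g_t<\lambda'$ on $\D(z,d/2)$. In that disk,
$mg_t-U_t$ is therefore nonnegative, and its Laplacian is $-\omega$. Hence,
by Lemma~\ref{lem-local}(a) and (\ref{quad}),
$$m\,g_t(z)-U_t(z)\ge\int_{\D(z,d/2)}\log\frac{(d/2)^2}{|\zeta-z|^2}\,
\omega(\zeta)\,\diff\Sigma(\zeta)\ge
\int_{\D(z,d/4)}\omega\,\diff\Sigma\ge\eta\,U_t(z),$$
where $\eta>0$ depends only on $\omega$ and $E$. So
$U_t\le(1+\eta)^{-1}m\,g_t$ on $\{g_t<\lambda'/3\}$. Starting from
$U_t\le t_1g_t$, we obtain by induction that
$$U_t\le t_1(1+\eta)^{-n}g_t\qquad\text{on }\{g_t<3^{-n}\lambda\},\quad
n=0,1,2,\ldots.$$
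This is the second estimate, with $3^\eps=1+\eta$.
\end{proof}

\begin{lem}\label{lem-nest}
For $0<s<T$, we have
$$\overline{D(s)}=\bigcap_{t>s}D(t)\qquad\text{and}\qquad
\operatorname{int}\overline{D(s)}=D(s)=\bigcup_{t<s}D(t).$$
\end{lem}

\begin{proof}
Let $s<t<T$, and apply Lemma~\ref{lem-upper} on the interval $[s,t]$. Take
$z\in D(s)\setminus\{0\}$. If $g_t(z)\ge\lambda$, then
$U_t(z)\ge tF(\lambda)$, by (\ref{lower}). Otherwise, $g_\tau(z)<\lambda$ for
$s\le\tau\le t$. By (\ref{incr}), the positive function $y(\tau)=U_\tau(z)$
is Lipschitz on $[s,t]$, and almost everywhere,
$$y'(\tau)\ge g_\tau(z)\ge c\,y(\tau)^{1/(1+\eps)}.$$
Integration gives $U_t(z)^{\eps/(1+\eps)}\ge c'(t-s)$. In either case,
$U_t(z)$ has a positive lower bound independent of $z$. By continuity,
$\overline{D(s)}\subset D(t)$.

Next, if $z\in D(t)\setminus D(s)$, then (\ref{lower}) and (\ref{incr}) give
$$t\,F(g_t(z))\le U_t(z)\le(t-s)\,g_t(z).$$
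So the supremum of $g_t$ over $D(t)\setminus D(s)$ tends to $0$ as
$t\downarrow s$. In other words, $\varphi_t(\D(0,\rho_t))\subset D(s)$ for
some radii $\rho_t$ tending to $1$. By (\ref{holder}), every point of $D(t)$
is within distance $C(1-\rho_t)^\kappa$ of $D(s)$. This completes the proof
of the first identity.

The open set $D^*=\operatorname{int}\overline{D(s)}$ is connected, as it lies
between $D(s)$ and its closure. For $t>s$, it is contained in $D(t)$, so that
$U_t\ge tF(g_{D^*})$. By (\ref{incr}), $U_t$ depends continuously on $t$. It
follows that $U_s\ge sF(g_{D^*})>0$ in $D^*$, that is, $D^*=D(s)$. The last
identity is also a consequence of the continuity in $t$.
\end{proof}

\begin{thm}\label{thm-jordan}
Let $\omega$ be any weakly hyperbolic weight. Then $T>0$, and for $0<t<T$,
the set $D(t)$ is a Jordan domain whose Riemann map is H\"older continuous.
The formula
$$\Psi(re^{\imag\theta})=\varphi_{r^2}(e^{\imag\theta}),\qquad\Psi(0)=0,$$
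defines a homeomorphism of $\D(0,\sqrt T)$ onto $\bigcup_{t<T}D(t)$, which
takes $\D(0,r)$ onto $D(r^2)$. If the surface is complete, then $T=+\infty$
and $\Psi(\C)=\D$.
\end{thm}

\begin{proof}
Fix $s$ with $0<s<T$, and write $D=D(s)$ and $\varphi=\varphi_s$. In view of
Corollary~\ref{cor-holder}, the first assertions follow once we show that
$\varphi$ is injective on $\T$. By Lemma~\ref{lem-nest}, the complement of
$\bar D$ in the Riemann sphere is the union of the complements of $D(t)$,
$t>s$. These are connected, by Theorem~\ref{thm-sc}, and they all contain
$\infty$. So the complement of $\bar D$ is connected.

Suppose that $\varphi(\xi_1)=\varphi(\xi_2)=z_0$ for distinct
$\xi_1,\xi_2\in\T$. The radii to $\xi_1$ and $\xi_2$ are mapped onto a Jordan
curve $J\subset D\cup\{z_0\}$. The complement of $\bar D$ is connected and
misses $J$, so it lies outside $J$. The inside of $J$ is then contained in
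$\operatorname{int}\bar D=D$. It is a component of $D\setminus J$, and hence
the image of one of the two sectors cut out by the radii. The circular arc of
this sector is mapped into $\partial D\cap J=\{z_0\}$. This is impossible, as
$\varphi$ is not constant.

By Lemma~\ref{lem-nest} and Carath\'eodory's kernel theorem,
$\varphi_t\to\varphi_s$ locally uniformly as $t\to s$. By (\ref{holder}), the
convergence is uniform on $\bar\D$. Thus $\Psi$ is continuous; at the origin,
use Corollary~\ref{cor-holder}(a). It is injective, since the curves
$\partial D(t)$ are disjoint. If $z\ne0$ belongs to $D(r^2)$ and
$s=\inf\{t:z\in D(t)\}$, then $0<s<r^2$ and $z\in\partial D(s)$, by
Lemma~\ref{lem-nest}. So $\Psi(\D(0,r))=D(r^2)$, and $\Psi$ is a
homeomorphism, by invariance of domain.

If $R=+\infty$, then $T=+\infty$, by Corollary~\ref{cor-holder}(a). On
$B=\D(0,\rho)$, with $\rho<1$, the minimum principle gives
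$U_t\ge t\,g_B-\sup_B\omega$. So each point of $B$ lies in $D(t)$ for large
$t$.
\end{proof}

\section{Smoothness of the boundary}

Let $P_-$ be the projection onto the strictly negative frequencies on $\T$.
Fix $t$ with $0<t<T$. By (\ref{pde}), the Schwarz function
$\partial Q-\partial U_t$ differs from $t/z$ by a function which is
holomorphic in $D(t)$ and continuous up to the boundary. On $\partial D(t)$,
it equals $\partial Q$. Consequently,
\begin{equation}\label{schwarz}
P_-\big[(\partial Q)\circ\varphi_t\big]=\frac{t}{\varphi_t'(0)}\,\bar z
\qquad\text{on }\T.
\end{equation}
This expresses the lifting used in \cite{RW1}: the graph of the Schwarz
function is attached to the graph of $\partial Q$. Boundary regularity for
disks attached to totally real manifolds goes back to Chirka \cite{Chirka}.
As we already have H\"older continuity, a short direct proof is available.
Below, $\beta>0$ is not an integer, and $C^\beta$ denotes the H\"older class.

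\begin{lem}\label{lem-RH}
Let $a,w\in C^\beta(\T)$, with $w>0$, and let $f\in H^\infty(\D)$ satisfy
$P_-(af+w\bar f)=c\bar z$ for a constant $c$. Then $f\in C^\beta(\T)$, and
$$\|f\|_{C^\beta}\le C\Big(|c|+\max_{|z|\le1/2}|f(z)|\Big),$$
where $C$ depends only on $\beta$ and on bounds for $a,w,1/w$ in $C^\beta$.
\end{lem}

\begin{proof}
We recall the classical estimate for Hankel operators,
$$\|P_-(af)\|_{C^\beta}\le C\|a\|_{C^\beta}\|f\|_\infty,\qquad f\in H^\infty.$$
Indeed, $a$ is within $Cn^{-\beta}\|a\|_{C^\beta}$ of a trigonometric
polynomial of degree less than $n$. The product of that polynomial with $f$
has no frequencies $\le-n$. So the smooth dyadic blocks of $P_-(af)$ have the
decay which characterizes $C^\beta$. Now
\begin{equation}\label{split}
w\bar f=c\bar z-P_-(af)+(I-P_-)(w\bar f),
\end{equation}
and the conjugate of the last term is $P_-(wf)+\int_\T wf\,\diff\sigma$.
Hence $\|f\|_{C^\beta}\le C(|c|+\|f\|_\infty)$. Finally, by the
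Arzel\`a--Ascoli theorem and the identity theorem, there is for each $\eta>0$
a constant $C_\eta$ such that
$\|f\|_\infty\le\eta\|f\|_{C^\beta}+C_\eta\max_{|z|\le1/2}|f|$ for
holomorphic $f$.
\end{proof}

\begin{lem}\label{lem-boot}
Let $\varphi:\bar\D\to\D$ be H\"older continuous, and holomorphic in $\D$,
with $P_-[(\partial Q)\circ\varphi]=c\bar z$ for a constant $c$. Suppose that
$\omega$ is positive and of class $C^\beta$ near $\varphi(\T)$. Then
$\varphi\in C^{\beta+1}(\bar\D)$. If $\varphi'(\xi)=0$ for some $\xi\in\T$,
then $\varphi'(z)=O(|z-\xi|)$.
\end{lem}

\begin{proof}
By Schauder's estimates, $Q\in C^{\beta+2}$ near $\varphi(\T)$. For small
$\theta\neq0$, put
$f_\theta(z)=\theta^{-1}[\varphi(e^{\imag\theta}z)-\varphi(z)]$. Let
$a_\theta(z)$ and $w_\theta(z)$ be the averages of $\partial^2Q$ and $\omega$
over the segment from $\varphi(z)$ to $\varphi(e^{\imag\theta}z)$, for
$z\in\T$. Then
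$$P_-(a_\theta f_\theta+w_\theta\bar f_\theta)=
c\,\theta^{-1}(e^{-\imag\theta}-1)\,\bar z.$$
The functions $a_\theta,w_\theta,1/w_\theta$ are bounded in $C^\delta(\T)$
for some $\delta$ with $0<\delta<1$. By Lemma~\ref{lem-RH}, so are the
functions $f_\theta$. Letting $\theta\to0$, we find that
$f=\imag z\varphi'$ belongs to $C^\delta$, and that
$$P_-(af+w\bar f)=-\imag c\bar z,\qquad
a=(\partial^2Q)\circ\varphi,\quad w=\omega\circ\varphi.$$
If $f\in C^\delta$ for some non-integer $\delta>0$, then $a$ and $w$ are of
class $C^{\min\{\beta,\delta+1\}}$, and by Lemma~\ref{lem-RH}, so is $f$.
After finitely many steps, $f\in C^\beta$.

The last assertion is now clear if $\beta>1$, so let $\beta<1$. Both $f$ and
$h=af+w\bar f$ are of class $C^\beta$ and vanish at $\xi$, and $zh$ extends
holomorphically to $\D$. Put $f_1=f/(z-\xi)$ and $h_1=h/(z-\xi)$. Then $f_1$
and $zh_1$ lie in the Hardy space $H^p$ for some $p>1$, and $f_1(0)=0$. On
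$\T$, we have $h_1=af_1+w_1\bar f_1$, where $w_1=-\bar\xi\bar zw$. As in
(\ref{split}),
$$w_1\bar f_1=c_1\bar z-[P_-,a]f_1-[P_-,w_1]\bar f_1$$
for a constant $c_1$. The commutator of $P_-$ with a $C^\beta$ function is an
integral operator with kernel $O(|z-\zeta|^{\beta-1})$. Thus
$$|f_1(z)|\le C+C\int_\T|z-\zeta|^{\beta-1}|f_1(\zeta)|\,\diff\sigma(\zeta)$$
almost everywhere on $\T$. Finitely many applications of Young's convolution
inequality show that $f_1$ is bounded on $\T$, and hence in $\D$.
\end{proof}

\begin{thm}\label{thm-reg}
Let $\omega$ be weakly hyperbolic, and let $0<t<T$. Suppose that $\omega$ is
positive and of class $C^{k,\gamma}$ near $\partial D(t)$, where $k\ge0$ and
$0<\gamma<1$. Then $\varphi_t\in C^{k+1,\gamma}(\bar\D)$, and
$\varphi_t'\neq0$ on $\bar\D$. So $\partial D(t)$ is a Jordan curve of class
$C^{k+1,\gamma}$. It is $C^\infty$-smooth if $\omega$ is.
\end{thm}

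\begin{proof}
By (\ref{holder}) and (\ref{schwarz}), Lemma~\ref{lem-boot} applies to
$\varphi_t$. Suppose that $\varphi_t'(\xi)=0$ for some $\xi\in\T$. Then
$d_t(\varphi_t(r\xi))=O((1-r)^2)$ as $r\to1$, and Lemma~\ref{lem-upper} gives
$U_t(\varphi_t(r\xi))=O((1-r)^4)$. But according to (\ref{lower}),
$U_t(\varphi_t(r\xi))\ge c(1-r)^3$ with $c>0$. This is a contradiction.
Injectivity on $\T$ is part of Theorem~\ref{thm-jordan}.
\end{proof}

\section{The Hele-Shaw exponential mapping}\label{sec-exp}

In this section, $\omega$ is also positive and $C^\infty$-smooth in $\D$.
Multiplying $\omega$ by a constant only rescales time, so in the proofs we
assume that $\omega(0)=1$. We subtract a harmonic polynomial from $Q$ to get
$\partial Q(\zeta)=\bar\zeta+O(|\zeta|^2)$. Put
$$\psi_r=r^{-1}\varphi_{r^2}\quad\text{for }0<r<\sqrt T,\qquad\psi_0(z)=z.$$
The next proposition is a global version of the short-time results of
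\cite{RW1}. Formula (\ref{PG}) is the classical Polubarinova--Galin equation.

\begin{prop}\label{prop-time}
The function $\psi_r(z)$ is $C^\infty$-smooth on $[0,\sqrt T)\times\bar\D$.
For $r>0$, the map $\varphi=\varphi_{r^2}$ satisfies
\begin{equation}\label{PG}
(\omega\circ\varphi)\,|\varphi'|^2\,
\re\frac{\partial_r\varphi}{z\varphi'}=r\qquad\text{on }\T.
\end{equation}
\end{prop}

\begin{proof}
The function $q(r,\zeta)=r^{-1}\partial Q(r\zeta)$ is smooth for real $r$
with $|r\zeta|<1$, and $q(0,\zeta)=\bar\zeta$. Fix a non-integer $\beta>1$.
Let $X$ be the real Banach space of holomorphic $\psi\in C^\beta(\bar\D)$
with $\psi(0)=0$ and $\psi'(0)\in\R$. Let $Y$ be the subspace of
$C^\beta(\T)$ with frequencies $\le-2$, and let $\Pi$ be the projection onto
these frequencies. For $\psi\in X$ with $\|r\psi\|_\infty<1$, we write
$\nu=\omega(r\psi)|\psi'|^2$. By Stokes' theorem,
\begin{equation}\label{moments}
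\int_\D z^n\nu\,\diff\Sigma=\int_\T z^{n+1}\psi'\,q(r,\psi)\,\diff\sigma,
\qquad n=0,1,2,\ldots.
\end{equation}
Consider the $C^\infty$-smooth mapping into $Y\times\R$ given by
$${\mathcal N}(r,\psi)=\Big(\Pi[q(r,\psi)],\ \int_\D\nu\,\diff\Sigma\Big).$$
By (\ref{schwarz}) and (\ref{moments}), ${\mathcal N}(r,\psi_r)=(0,1)$ for
$0\le r<\sqrt T$.

We compute the derivative of $\mathcal N$ in $\psi$ at a point where
$\Pi[q(r,\psi)]=0$, and where $\psi$ is smooth and univalent on $\bar\D$,
with $\psi'\ne0$. Each element of $X$ may be written as $\dot\psi=z\psi'f$,
with $f\in C^\beta(\bar\D)$ holomorphic and $f(0)$ real. The correspondence
$f\mapsto h=2\nu\re f$ is an isomorphism onto the real functions in
$C^\beta(\T)$. Put $S=q(r,\psi)$ on $\T$, where $z=e^{\imag\theta}$. As
$\bar\partial_\zeta q=\omega(r\zeta)$, the chain rule gives
$$-\imag\,\partial_\theta S=z\psi'\,\partial_\zeta q-\frac{\nu}{z\psi'},
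\qquad
\dot S=z\psi'f\,\partial_\zeta q+\frac{\nu\bar f}{z\psi'}
=-\imag f\,\partial_\theta S+\frac h{z\psi'}.$$
The term $f\partial_\theta S$ has no frequencies $\le-2$. The curve
$\psi(\T)$ moves with normal velocity $|\psi'|\re f$. Therefore, the
derivative of $\mathcal N$ is
\begin{equation}\label{deriv}
h\mapsto\bigg(\Pi\Big[\frac h{z\psi'}\Big],\ \int_\T h\,\diff\sigma\bigg).
\end{equation}
For $y\in Y$, the equation $\Pi[h/(z\psi')]=y$ is equivalent to
$P_-h=P_-[z\psi'y]$. A real function $h$ is determined by $P_-h$ and its
mean, and both may be prescribed freely. So (\ref{deriv}) is an isomorphism.

By Theorem~\ref{thm-reg}, this applies at $(r_0,\psi_{r_0})$ for each $r_0$
with $0\le r_0<\sqrt T$. The implicit function theorem supplies a smooth
curve $r\mapsto\tilde\psi_r\in X$ through $\psi_{r_0}$, with
${\mathcal N}(r,\tilde\psi_r)=(0,1)$. Let $r>0$ be close to $r_0$. Then
$\tilde\varphi=r\tilde\psi_r$ is univalent on $\bar\D$, with
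$\tilde\varphi'\neq0$ and $\tilde\varphi'(0)>0$, and it is smooth, by
Lemma~\ref{lem-boot}. The associated weight $\nu$ is weakly hyperbolic, and
by (\ref{moments}), it is reproducing. So the left-hand side $V$ of
(\ref{HOineq}) is positive in $\D$, and it vanishes on $\T$ together with its
gradient. Lemma~\ref{lem-basic}(b), applied to
$r^2V\circ\tilde\varphi^{-1}$ extended by zero, shows that
$\tilde\varphi(\D)=D(r^2)$. Hence $\tilde\psi_r=\psi_r$. As $\beta$ is
arbitrary, the smoothness follows.

Finally, we differentiate the identity
${\mathcal N}(1,\varphi_{r^2})=(0,r^2)$ in $r$. By (\ref{deriv}), the
corresponding function $h$ is the constant $2r$, which is (\ref{PG}).
\end{proof}

It remains to pass from polar to Cartesian coordinates at the origin. Let
${\mathcal P}_j$ be the span of the functions $e^{\imag n\theta}$ with
$|n|\le j$ and $n\equiv j\pmod2$. These spaces are invariant under
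conjugation and $\partial_\theta$, and
${\mathcal P}_i{\mathcal P}_j\subset{\mathcal P}_{i+j}$. We call a smooth
function on $[0,\sqrt T)\times\T$ {\sl admissible} if its Taylor series
$\sum_jr^jp_j(\theta)$ at $r=0$ has $p_j\in{\mathcal P}_j$ for all $j$.

An admissible function is a $C^\infty$-smooth function of
$re^{\imag\theta}$. Indeed, each term $r^jp_j$ is a polynomial in the
Cartesian coordinates. The remainder after the terms with $j<n$ is $r^n$
times a smooth function of $(r,\theta)$, and hence of class $C^{n-1}$ in the
Cartesian coordinates.

\begin{lem}\label{lem-adm}
The function $\varphi_{r^2}(e^{\imag\theta})$ is admissible.
\end{lem}

\begin{proof}
Let $\sum_{j\ge1}r^jp_j$ be its Taylor series, and write $z=e^{\imag\theta}$.
Then $p_1=z$, each $p_j$ has only positive frequencies, and the coefficient
$a_j$ of $z$ in $p_j$ is real. Let $j\ge2$, and suppose that
$p_i\in{\mathcal P}_i$ for $i<j$. In particular, $a_i=0$ for even $i<j$.

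We compare the coefficients of $r^j$ in (\ref{schwarz}), with $t=r^2$. On the
left, we get $\bar p_j+P_-e_j$, where $e_j\in{\mathcal P}_j$ is formed from
the earlier coefficients. The right-hand side has the Taylor series
$r\bar z/(1+a_2r+a_3r^2+\cdots)$. It contributes $(b_j-a_j)\bar z$, where
$b_j$ is formed from $a_2,\ldots,a_{j-1}$, and $b_j=0$ if $j$ is even. Thus
$$\bar p_j+a_j\bar z=b_j\bar z-P_-e_j\in{\mathcal P}_j.$$
The left-hand side has the same frequencies as $\bar p_j$, since its
coefficient of $\bar z$ is $2a_j$. So $p_j\in{\mathcal P}_j$.
\end{proof}

\begin{thm}\label{thm-exp}
Let $\omega$ be weakly hyperbolic, positive, and $C^\infty$-smooth in $\D$.
Then there is a $C^\infty$-diffeomorphism $\Phi$ of $\D(0,\sqrt T)$ onto
$\bigcup_{t<T}D(t)$ such that
\begin{itemize}
\item $\Phi(0)=0$, and $\Phi(\D(0,r))=D(r^2)$ for $0<r<\sqrt T$,
\item the images of the rays from the origin meet the curves $\partial D(t)$
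at right angles, and
\item the image of each ray leaves the origin in the direction of that ray.
\end{itemize}
No other $C^1$-diffeomorphism has these properties, and
$\Phi(z)=\omega(0)^{-1/2}z+O(|z|^2)$. If the surface is complete, then $\Phi$
maps $\C$ onto $\D$.
\end{thm}

\begin{proof}
With $\varphi=\varphi_{r^2}$ and $z=e^{\imag\theta}$, put
$f=\partial_r\varphi/(z\varphi')$. Then
$$rf=\frac{(\psi_r+r\partial_r\psi_r)/z}{\psi_r'}.$$
In the notation of the last proof, the numerator and the denominator have the
Taylor series $\sum_jjr^{j-1}p_j/z$ and $\sum_jr^{j-1}p_j'$. Each $p_j$ is a
polynomial in $z$ without constant term, so $p_j/z$ and $p_j'$ belong to
${\mathcal P}_{j-1}$. Both series begin with $1$. It follows that $rf$ is
admissible and equals $1$ at $r=0$. So $b=-\im f$ is smooth on
$[0,\sqrt T)\times\T$, and $rb$ has a Taylor series $\sum_{i\ge1}r^ib_i$ with
$b_i\in{\mathcal P}_i$.

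We solve
$$\partial_r\Theta=b(r,\Theta),\qquad\Theta(0,\theta)=\theta.$$
The solution is smooth for $0\le r<\sqrt T$, and each $\Theta(r,\cdot)$
induces a diffeomorphism of the circle. Define
$$\Phi(re^{\imag\theta})=\varphi_{r^2}\big(e^{\imag\Theta(r,\theta)}\big).$$
By Theorem~\ref{thm-jordan}, this is a bijection with the first of the listed
properties, and it maps $\C$ onto $\D$ in the complete case. For $r>0$, we
have, with $z=e^{\imag\Theta}$,
$$\partial_r\Phi=z\varphi'\,\re f,\qquad
\partial_\theta\Phi=\imag z\varphi'\,\partial_\theta\Theta.$$
These vectors are orthogonal, and they are nonzero by (\ref{PG}).

Let $\sum_{j\ge1}r^j\vartheta_j$ be the Taylor series of $\Theta-\theta$. The
equation $r\partial_r\Theta=rb(r,\Theta)$ expresses $j\vartheta_j$ as a
linear combination of products
$$(\partial_\theta^lb_i)\,\vartheta_{j_1}\cdots\vartheta_{j_l},\qquad
i\ge1,\quad i+j_1+\cdots+j_l=j.$$
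By induction, $\vartheta_j\in{\mathcal P}_j$. The same expansion, with $p_i$
in place of $b_i$, shows that $\Phi$ is admissible. Hence $\Phi$ is smooth at
the origin, and $\Phi(z)=z+O(|z|^2)$ in our normalization. So $\Phi$ is a
diffeomorphism with all three properties.

If $\tilde\Phi$ is another such $C^1$-diffeomorphism, then
$\Phi^{-1}\circ\tilde\Phi$ preserves each circle about the origin. By
orthogonality, it takes rays to rays. By the third property, it takes each
ray to itself. So it is the identity.
\end{proof}

\section{Examples beyond weak hyperbolicity}

We now show that the curvature condition cannot be relaxed. It is convenient
to use a radial metric and to place the source at a point $a\ne0$; an
automorphism of $\D$ moves the source back to the origin, and it preserves
(\ref{curv}). The mechanism is visible in (\ref{lower}). At the critical
exponent, the potential may be as small as the cube of the distance to the
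boundary. If the weight decays any faster, an off-center source contributes a
dominant cubic term of the wrong sign.

\begin{thm}\label{thm-ex}
Let $v$ be a radial, real-analytic, subharmonic function in $\D$, with
$v(z)\to+\infty$ as $|z|\to1$, and let $0<a<1$. For $\eps>0$, put
$$\omega_\eps(z)=(1-|z|^2)\,e^{-v(z)}+\frac{\eps}{(1-|z|^2)^2}.$$
The corresponding metric is complete and real-analytic, and
\begin{equation}\label{excess}
\K+\tfrac12\KH\le2\Delta v\,\diff\Sigma.
\end{equation}
There are times $0<t_1<t_2$ such that, for all small $\eps$ and all
$t\in[t_1,t_2]$, the Hele-Shaw domain with source $a$ is precompact in $\D$
but not simply connected.
\end{thm}

\begin{proof}
Completeness and precompactness follow by comparison with the Poincar\'e
metric; see (\ref{poinc}). The function
$$\frac{e^v\omega_\eps}{1-|z|^2}=1+\frac{\eps\,e^v}{(1-|z|^2)^3}$$
is logarithmically subharmonic, which gives (\ref{excess}).

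We first study the bounded weight $\omega_0=(1-|z|^2)e^{-v}$. Let $U_t$ and
$D(t)$ refer to this weight and to the source $a$, and put
$m=\int_\D\omega_0\,\diff\Sigma$. As $\omega_0$ is radial,
$$W_t(z):=t\,g(z,a)-\int_\D g(z,\zeta)\,\omega_0(\zeta)\,\diff\Sigma(\zeta)
=t\,g(z,a)-m\log\frac1{|z|^2}+E(z),$$
where
$$0\le E(z)=\int_{|\zeta|>|z|}\log\frac{|\zeta|^2}{|z|^2}\,\omega_0(\zeta)\,
\diff\Sigma(\zeta)=o\big((1-|z|)^3\big),\qquad|z|\to1.$$
The last estimate holds because $\omega_0(z)=o(1-|z|)$. Put $k=(1-a)/(1+a)$
and $t_*=m/k$. As $y\downarrow0$,
$$g(-e^{-y},a)=4\operatorname{artanh}\Big(k\tanh\frac y2\Big)
=2ky-\frac{k(1-k^2)}6\,y^3+O(y^5),$$
and therefore,
$$W_{t_*}(-e^{-y})=-\frac{m(1-k^2)}{6}\,y^3+o(y^3).$$
So $W_{t_*}$ is negative somewhere in $\D$. We choose $t_2>t_*$ so close to
$t_*$ that the same is true of $W_{t_2}$, and then $t_1$ with
$t_*<t_1<t_2$.

As $z$ tends to a point $\xi\in\T$, the quotient $g(z,a)/\log(1/|z|^2)$ tends
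to $(1-a^2)/|\xi-a|^2\ge k$, uniformly in $\xi$. Since $t_1k>m$, there is a
radius $\rho<1$ such that $W_{t_1}>0$ for $\rho\le|z|<1$. The difference
$U_t-W_t$ is superharmonic in $\D$ and vanishes on $\T$. Hence
$U_t\ge W_t$, and $D(t_1)$ contains the annulus $\rho\le|z|<1$. If $D(t_2)$
were the whole disk, then $U_{t_2}-W_{t_2}$ would be harmonic, and so
$W_{t_2}=U_{t_2}\ge0$, which is false. Thus there is a point
$z_2\in\D\setminus D(t_2)$, and necessarily $|z_2|<\rho$.

Let $D^\eps(t)$ be the domains for $\omega_\eps$. By
Lemma~\ref{lem-basic}(c), we have $z_2\notin D^\eps(t_2)$, while
$\rho\T\subset D^\eps(t_1)$ for small $\eps$. For $t_1\le t\le t_2$, the
domain $D^\eps(t)$ then contains the circle $\rho\T$ but omits the point
$z_2$ inside it.
\end{proof}

\begin{cor}\label{cor-ex}
The condition $\K+\alpha\KH\le0$ implies that all Hele-Shaw domains with
$0<t<T$ are simply connected if and only if $\alpha\le\frac12$. This remains
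so if only complete real-analytic metrics are considered. Moreover, with
$L(z)=-\log(1-|z|^2)$, the condition
$$\K+\frac12\Big(1+\frac1{1+L}\Big)\KH\le0$$
is also too weak to imply simple connectedness.
\end{cor}

\begin{proof}
For $\alpha\le\frac12$, we use Theorem~\ref{thm-sc}. For $\alpha>\frac12$, we
take $v=(2\alpha-1)L$ in Theorem~\ref{thm-ex}. As
$2\Delta L\,\diff\Sigma=-\frac12\KH$, the inequality (\ref{excess}) becomes
(\ref{curv}). For the last assertion, we take $v=\log(1+L)$, for which
$$\Delta v=\bigg(\frac1{1+L}-\frac{|z|^2}{(1+L)^2}\bigg)\Delta L$$
lies between $0$ and $\Delta L/(1+L)$.
\end{proof}

In these examples, $\partial D(t)$ is not a Jordan curve for
$t_1\le t\le t_2$, and no homeomorphism can take the concentric disks to the
flow domains. So the exponential mapping theorem also fails for every
$\alpha>\frac12$.

\end{document}
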